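\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gerst}{Gerst}
\DeclareMathOperator{\HyperCom}{HyperCom}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
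\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Fulton--MacPherson compactifications as homotopy quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Hoefel, Shadrin and Solomadin presented the rational homology of the Chen--Gibney--Krashen operad of configurations in $\CC^d$ by generators and relations, and identified it with a homotopy quotient by a circle action. We extend both theorems to vector bundles and to Fulton--MacPherson compactifications of varieties, and we remove the assumption of characteristic zero from their algebraic statements. The operad that appears depends on the Chern polynomial $e(z)$. It governs torsion-free flat connections with poles at the zeros of $e$, and it turns coprime factorizations of $e$ into free products. In particular, the homology of the Chen--Gibney--Krashen operad is a flat degeneration of the free product of $d$ hypercommutative operads.
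\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When several points of a complex manifold $M$ collide, one can record the collision by magnifying it to a configuration in the tangent space. Fulton and MacPherson \cite{FM} take this configuration modulo translations and complex homotheties, and obtain complex manifolds $M[n]$. Axelrod and Singer \cite{AS} allow only positive homotheties, and obtain manifolds with corners that are homotopy equivalent to the configuration spaces. The two constructions differ by one angle for each collision. We show that passing from the second to the first is a homotopy quotient by a circle action, and we work out the algebra behind it.

\subsection*{The case of an affine space}

The magnified configurations form the operad $\sT$ of Chen, Gibney and Krashen \cite{CGK}, which for $d=1$ is the genus zero Deligne--Mumford operad. In that case the homology of $\sT$ is the homotopy quotient of the Batalin--Vilkovisky operad by its circle action \cite{DCV,KMS}. Drummond-Cole \cite{DC} proved a version of this for spaces. There are extensions to curves of higher genus \cite{OV,Tu} and to operators of higher order \cite{DST}.

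For arbitrary $d$, the closest work is that of Dotsenko, Hoefel, Shadrin and Solomadin \cite{DHSS}. In characteristic zero, they find a presentation of $\HyperCom_d=H_\bullet(\sT)$ \cite[Th.~4.1]{DHSS} and define a Givental action on its representations. They also construct a quasi-isomorphism from $\HyperCom_d$ to the homotopy quotient of an algebraic model of the $S^1$-framed little $2d$-disks \cite[Th.~7.1]{DHSS}. All of this concerns the single vector space $\CC^d$.

\subsection*{New results}

We replace $\CC^d$ by a vector bundle, and then by a variety. To a monic polynomial
\[
e(z)=z^d+c_1z^{d-1}+\cdots+c_d
\]
we attach an operad $\cH_e$. In characteristic zero, its algebras are formal families of torsion-free flat connections
\[
\nabla_0+\frac{C(z)}{e(z)},\qquad \deg C<d
\]
(Proposition~\ref{prop:flat}). For $d=1$ these are the pencils that describe flat $F$-manifolds \cite{Man}. For $e=z^d$ this replaces the relations of \cite{DHSS} by equations of degree two.

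Our first result (Theorem~\ref{th:pres}) identifies $\cH_e$, over any ring, with the fibrewise homology of the Chen--Gibney--Krashen operad of any vector bundle with Chern classes $c_i$. The same theorem presents the homology of the spaces $M[n]$, for a smooth projective variety $M$, as a module over this operad. The generators are the fundamental classes, and there is a single family of relations.

Varying $e$ reveals a structure that is not visible at $e=z^d$. If $e'$ and $e''$ are coprime, then
\[
\cH_{e'e''}\cong\cH_{e'}*\cH_{e''}
\]
(Theorem~\ref{th:fact}). Thus $\HyperCom_d$ is a flat degeneration of a free product of $d$ copies of $\HyperCom_1$.

The main result is Theorem~\ref{th:main}. It gives explicit quasi-isomorphisms
\[
\cH_e\longrightarrow\BV_e/\Delta,\qquad H_\bullet(M[\,\cdot\,])\longrightarrow\Kr/\Delta .
\]
Here $\BV_e$ is the model of \cite{DHSS} deformed by the Chern classes, $\Kr$ is the dual of the Kriz--Totaro model of the configuration spaces of $M$, and $/\Delta$ denotes the homotopy quotient. No denominators occur, and the theorem holds for abstract algebras with a diagonal class as well. The first map for $e=z^d$, in characteristic zero, recovers \cite[Th.~7.1]{DHSS}. Finally, Theorem~\ref{th:top} is a version for spaces, valid for every compact complex manifold.

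The main tool is the Birkhoff factorization of the formal map $t\mapsto e\cdot(\exp(t/e)-1)$, multiplied by a trivialization of the circle action. The polar factor gives the map of operads, and the value of the regular factor at $z=0$ gives the map of modules. For $e=z$, normalizing an exponential in this way is an idea of Barannikov \cite{Bar} and Givental \cite{Giv}. We also borrow the description of cumulants as conjugation by the exponential; see \cite{Mar2,Ban}.

\subsection*{Further questions}

Theorems~\ref{th:main} and~\ref{th:top} are proved independently. For $e=z^d$ and real coefficients, $\BV_e$ is known to model the framed little disks \cite{KW,DHSS}. We do not prove that $\Kr$, \emph{together with the operad action}, models singular chains for a general $M$, and over $\ZZ$ we make no such claim even for $\CC^d$. It would be good to have this comparison over $\mathbb{Q}$. It would also be interesting to relate our change of variables on modules to the wall-crossing between Hilbert schemes and Fulton--MacPherson spaces found by Nesterov \cite{Nes}.

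\subsection*{Structure of the paper}

Section~\ref{sec:rec} collects background. Section~\ref{sec:H} introduces $\cH_e$ and proves the presentation theorem, and Section~\ref{sec:fact} treats free products. Section~\ref{sec:Giv} develops the Birkhoff factorization and the Givental action. These are applied to the algebraic homotopy quotient in Section~\ref{sec:quot}. Section~\ref{sec:top} deals with spaces.

\subsection*{Conventions}

The ground ring $\kk$ is any commutative ring. Gradings are homological, so cohomology lies in non-positive degrees, and $|z|=-2$. Operads have no operations of arity zero. We write $\cT(Y)$ for the free operad on a species $Y$, and $*$ for the coproduct of operads.

Inputs are labelled by finite sets $S$, and $\Pi(S)$ is the set of partitions of $S$. The set $S/T$ is obtained by collapsing $T\subseteq S$ to one element, also called $T$. In an expression $f_{S/T}\circ g_T$, the operation $g_T$ is inserted into that input.

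\section{Recollections}\label{sec:rec}

\subsection{Operads and modules over a commutative algebra}

Let $A$ be a graded commutative $\kk$-algebra. Our operads are $A$-linear. A \emph{module} over an operad $\cO$ is a species $\cM$ in which $\cM(S)$ is an $A^{\otimes S}$-module, the tensor power being taken over $\kk$. It carries equivariant, associative and unital compositions
\[
\cM(S/T)\otimes_A\cO(T)\to\cM(S).
\]
These are $A^{\otimes S}$-linear, where $A^{\otimes T}$ acts on the source through the multiplication $A^{\otimes T}\to A$. For a species $\cY$ of $A$-modules, put
\[
\Sym(\cY)(S)=\bigoplus_{\pi\in\Pi(S)}\ \bigotimes_{B\in\pi}\cY(B)\qquad(\text{tensor products over }\kk).
\]
The free module on one totally symmetric element of each arity is $\Sym(\cO)$.

A \emph{Chern polynomial} is $e=z^d+c_1z^{d-1}+\cdots+c_d\in A[z]$, with $d\ge1$ and $|c_i|=-2i$. A \emph{diagonal} for $e$ is a symmetric element $\kappa\in A\otimes A$ of degree $-2d$ such that $(a\otimes1)\kappa=(1\otimes a)\kappa$ for all $a\in A$, and whose image under multiplication is $c_d$. We write $\kappa_{ij}\in A^{\otimes S}$ for $\kappa$ placed in the factors $i$ and $j$.

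We call $A$ \emph{finite} if it is a free $\kk$-module of finite rank concentrated in non-positive degrees. The $c_i$ are then nilpotent, so $e^{-1}\in A[z^{-1}]$.

A rooted tree with labelled leaves has no automorphisms. Hence $\cO*\cT(Y)$ is a direct sum, over trees, of tensor products of components of $\cO$ and $Y$. In particular, $-*\cT(Y)$ preserves quasi-isomorphisms when all components are bounded below complexes of free abelian groups.

\subsection{Series of operations}

A \emph{series} $f$ is a collection of totally symmetric elements $f_S\in\cO(S)$, $S\ne\varnothing$, with coefficients in a ring such as $A[z]$, $A((z))$ or $A((z^{-1}))$. We write $f_n$ when $|S|=n$, and we put
\[
(f\odot g)_S=\sum_{\pi\in\Pi(S)}f_\pi\bigl((g_B)_{B\in\pi}\bigr),\qquad
(f\star g)_S=\sum_{\varnothing\ne T\subseteq S}f_{S/T}\circ g_T ,
\]
where $g$ is even in the first formula. The series $f$ may also take values in a module.

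The product $\odot$ is the composition of the formal maps $t\mapsto\sum f_n(t,\ldots,t)/n!$, written without denominators. Even series with invertible $f_1$ form a group with unit $\Id$. If $f$ is even, $g$ is odd and $\epsilon$ is an odd parameter with $\epsilon^2=0$, then $f\odot(\Id+\epsilon g)=f+\epsilon f\star g$.

\subsection{The spaces of Chen--Gibney--Krashen and of Fulton--MacPherson}\label{sec:geom}

Let $V$ be a complex vector bundle of rank $d$ over a CW complex $W$. Put $A=H^\bullet(W,\kk)$ and $c_i=c_i(V)$. Let $\sT_V(S)\to W$ be the fibrewise closure of the space of configurations of distinct points in
\[
\prod_{T\subseteq S,\ |T|\ge2}\mathbb{P}(V^T/V).
\]
Its fibre is the Chen--Gibney--Krashen space $\sT(S)$, a wonderful model in the sense of \cite{DCP}; see \cite{GR}. Its boundary divisors are $D_T\cong\sT_V(S/T)\times_W\sT_V(T)$, for $T\subsetneq S$ with $|T|\ge2$. Their Gysin maps make $H^\bullet(\sT_V)$ into an $A$-linear operad, once degrees are shifted by the real dimension of the fibre. If $W$ is a point, this operad is $H_\bullet(\sT)$.

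Let $h_T$ be the hyperplane class pulled back from the factor $T$. If $i,j\in T$, then $h_S$ and $h_{ij}$ restrict on $D_T$ to $h_{S/T}\otimes1$ and $1\otimes h_{ij}$. Moreover,
\begin{equation}\label{eq:h}
h_S-h_{ij}=\sum_{\{i,j\}\subseteq T\subsetneq S}[D_T],\qquad e(h_{ij})=0.
\end{equation}
The first formula records the zeros of the natural map between the two tautological line bundles. The second is the projective bundle relation.

Let $X$ be the species of free abelian groups with totally symmetric basis elements
\[
\xi_{n,k}\in X(n),\qquad |\xi_{n,k}|=2k,\qquad 0<k<d(n-1).
\]
We use the following facts.

\begin{enumerate}
\item[(G1)] The ring $H^\bullet(\sT(S),\ZZ)$ is generated by $h_S$ and the classes $[D_T]$ \cite[Th.~5.2]{DCP}. As an abelian group it is free, of the same rank as $(\Com\circ\cT(X))(S)$ \cite{Yuz,Gai}.
\end{enumerate}

Now let $M$ be a smooth projective variety of dimension $d$. Assume that $\kk$ is a field or that $H^\bullet(M,\ZZ)$ is torsion-free. Take $W=M$ and $V=TM$, and let $\kappa$ be the class of the diagonal.

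\begin{enumerate}
\item[(G2)] The boundary divisors of $M[S]$ are $D_T\cong M[S/T]\times_M\sT_{TM}(T)$, for $T\subseteq S$ with $|T|\ge2$. The exceptional divisor of $M[\{i,j\}]=\mathrm{Bl}_\Delta M^2$ pulls back to $\sum_{T\supseteq\{i,j\}}D_T$. The classes $[D_T]$ generate $H^\bullet(M[S])$ as an $A^{\otimes S}$-algebra \cite{FM,CGK}.
\item[(G3)] The $\kk$-module $H^\bullet(M[S])$ is free, of the same rank as $\Sym(A\otimes\cT(X))(S)$. This follows from the decomposition of the integral motive of $M[S]$ in \cite{Li}.
\end{enumerate}
Poincar\'e duality and the Gysin maps make $H_\bullet(M[\,\cdot\,])$ into a module over $H^\bullet(\sT_{TM})$.

\section{The hypercommutative operad of a polynomial}\label{sec:H}

\subsection{Christoffel symbols}

Let $f$ be an even series with invertible $f_1$. For distinct $i,j\in S$, the equations
\begin{equation}\label{eq:Gamma}
f_S=\sum_{\{i,j\}\subseteq T\subseteq S}f_{S/T}\circ\Gamma^{ij}_T(f)
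\end{equation}
determine operations $\Gamma_S^{ij}(f)$ recursively. They are the Taylor coefficients of $(Df)^{-1}D^2f$, that is, of the connection for which $f$ is a system of flat coordinates. They do not change if $f$ is multiplied on the left by an invertible unary operation. We put $C(f)=e\,\Gamma(f)$.

If $\pi$ separates $i$ from $j$, then $\Gamma_\pi^{ij}$ refers to the blocks that contain them.

\begin{lemma}\label{lem:chain}
For even series $f$ and $u$ with invertible unary parts,
\begin{equation}\label{eq:chain}
\sum_{\{i,j\}\subseteq T\subseteq S}u_{S/T}\circ\Gamma^{ij}_T(f\odot u)
=u_S+\sum_{\pi\in\Pi(S),\ i\not\sim j}\Gamma^{ij}_\pi(f)\bigl((u_B)_{B\in\pi}\bigr).
\end{equation}
Consequently, if $u$ and $u^{-1}$ have coefficients in a subring containing $e$, then $C(f)$ has coefficients in that subring if and only if $C(f\odot u)$ does.
\end{lemma}

\begin{proof}
Let $y_S$ be either side of \eqref{eq:chain}. Form the sum of $f_\pi(\ldots)$ over partitions with $i\sim j$, inserting $y_B$ at the block $B\ni i,j$ and $u_B$ at the other blocks.

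For the left side, this sum is $\sum_T(f\odot u)_{S/T}\circ\Gamma_T^{ij}(f\odot u)=(f\odot u)_S$. For the right side, the first summand gives the terms of $(f\odot u)_S$ with $i\sim j$. By \eqref{eq:Gamma}, the second gives those with $i\not\sim j$. Since $f_1$ is invertible, the two sides agree by induction on $|S|$.

The last assertion follows by induction from \eqref{eq:chain} multiplied by $e$, applied to $u$ and to $u^{-1}$.
\end{proof}

\subsection{Generators and relations}

\begin{definition}\label{def:H}
The operad $\cH_e$ has totally symmetric generators $\mu_n^{(p)}$, for $n\ge2$ and $p\ge0$, of degree $2(d(n-1)-1-p)$. Put
\[
J_1=1,\qquad J_n=\sum_{p\ge0}\mu_n^{(p)}z^{-p-1}.
\]
The relations say that each $C_S^{ij}=e\,\Gamma_S^{ij}(J)$ is a polynomial in $z$.

Given a diagonal $\kappa$, the $\cH_e$-module $\cM_\kappa$ has totally symmetric generators $Z_S$ of degree $2d|S|$, and relations
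\begin{equation}\label{eq:module}
\kappa_{ij}Z_S=\sum_{\{i,j\}\subseteq T\subseteq S}Z_{S/T}\circ C_T^{ij}\big|_{z=0}.
\end{equation}
\end{definition}

For $e=z^d$, the relations of $\cH_e$ are those of \cite[Th.~4.1]{DHSS} after the substitution $\mu_n^{(p)}\mapsto(-1)^p\mu_n^{(p)}$. In general, \eqref{eq:Gamma} shows by induction that $e^{n-1}J_n$ is a polynomial.

\begin{proposition}\label{prop:flat}
The operad $\cH_e$ can also be presented as follows. The generators are the coefficients of polynomials $C_S^{ij}(z)$ of degree less than $d$, symmetric in $i,j$ and in the remaining inputs. The relations say that
\begin{equation}\label{eq:flat}
e\,C_S^{ij}+\sum_{\{i,j\}\subseteq T\subseteq S\setminus\{k\}}C_{S/T}^{T,k}\circ C_T^{ij}
\end{equation}
is symmetric in the three distinct inputs $i,j,k$.
\end{proposition}

\begin{proof}
Given such polynomials, put $\Gamma=C/e$, and let $\Theta_S^{ij,k}$ be \eqref{eq:flat} divided by $e^2$. Suppose that symmetric operations $J_n$ satisfying \eqref{eq:Gamma} have been found for $n<|S|$. Let $J_S^{ij}$ be the right side of \eqref{eq:Gamma}. In each term with $k\notin T$, expand $J_{S/T}$ by \eqref{eq:Gamma} for the pair $(T,k)$. This gives
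\[
J_S^{ij}=\sum_{\{i,j,k\}\subseteq T\subseteq S}J_{S/T}\circ\Theta_T^{ij,k}.
\]
By induction, all $J_S^{ij}$ are independent of $\{i,j\}$ if and only if all $\Theta_S^{ij,k}$ are symmetric in $i,j,k$. Finally, the $J_n$ with $n\ge2$ vanish at $z=\infty$ if and only if the $\Gamma_S^{ij}$ do, which means that $\deg C<d$.
\end{proof}

These relations are the Taylor coefficients of the flatness equation for the torsion-free connection $\nabla_0+C/e$.

\subsection{Standard elements}

Let $\cH^0$ denote $\cH_{z^d}$ over $\ZZ$. If $f_n$ has degree $2d(n-1)$, write $f_{n,k}$ for the coefficient of $z^{k-d(n-1)}$ in $f_n$; it has degree $2k$. The relations of $\cH^0$ say that $\Gamma^{ij}_{S,k}=0$ for $k<d(|S|-2)$.

By \eqref{eq:Gamma}, we have $J_{n,k}=0$ for $k<0$. The operation $m=J_{2,0}$ is commutative and associative, and $J_{n,0}$ is the iterated product $m_n$. Put $E_n=z^{-d(n-1)}m_n$. We send $\xi_{n,k}$ to $(E^{-1}\odot J)_{n,k}$, and obtain a map
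\begin{equation}\label{eq:std}
\Com\circ\cT(X)\to\cH^0 .
\end{equation}
For each basis monomial of the source, choose a homogeneous lift of its image to the operad $\cH_e$ over $\Lambda=\ZZ[c_1,\ldots,c_d]$. We call these lifts, and their images over any $A$, the \emph{standard elements}.

\begin{proposition}\label{prop:span}
The standard elements span $\cH_e$ over $A$. If $A$ is finite, the induced map $\Sym(A\otimes\cT(X))\to\cM_\kappa$ is surjective.
\end{proposition}

\begin{proof}
We first treat $\cH^0$. Define the \emph{height} of a monomial in $m$ and the $J_{n,k}$ with $k>0$ as the sum, over its vertices $J_{n,k}$, of $k$ times the number of leaves above the vertex. For $0<k<d(n-1)$ and $|S|=n+1$, equation \eqref{eq:Gamma} reads
\[
J_{S,k}=J_{S/\{i,j\},k}\circ m+\sum_{\{i,j\}\subseteq T\subsetneq S}\ \sum_{k''>0}J_{S/T,k-k''}\circ\Gamma^{ij}_{T,k''}.
\]
The terms of the double sum have smaller height, because $T\ne S$. This remains true inside any larger monomial.

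Modulo smaller height, every product that enters a vertex $J_{n,k}$ can therefore be absorbed into that vertex. Also, $\xi_{n,k}$ equals $J_{n,k}$ plus products of operations of smaller arity, and these have smaller height. Induction on the height shows that \eqref{eq:std} is surjective.

Over $\Lambda$, the degrees in $\cH_e(n)$ are bounded above, and the $c_i$ have negative degrees. The graded Nakayama lemma gives the first assertion over $\Lambda$, and base change gives it over $A$.

Filter $\cM_\kappa$ by the total degree of the coefficients from $A$. This filtration is finite in each arity, and modulo deeper terms we may put $c_i=0$ and $\kappa=0$. The module is spanned by elements $aZ_\pi((\tau_B))$ with standard $\tau_B$. If some $\tau_B$ is not indexed by $\cT(X)$, it is congruent to a product $m(\tau',\tau'')$. Relation \eqref{eq:module} becomes
\[
Z_{S/\{i,j\}}\circ m\equiv-\sum_{T\supsetneq\{i,j\}}Z_{S/T}\circ C_T^{ij}\big|_{z=0}.
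\]
It rewrites our element using generators $Z$ with fewer inputs. We conclude by induction on $|\pi|$.
\end{proof}

\subsection{The homology of the compactifications}

\begin{theorem}\label{th:pres}
\emph{(i)} For every complex vector bundle $V$ and every $\kk$, the assignment $\mu_S^{(p)}\mapsto h_S^p$ defines an isomorphism of operads $\cH_e\to H^\bullet(\sT_V)$. The standard elements form an $A$-basis.

\emph{(ii)} For $M$ and $\kk$ as in Section~\ref{sec:geom}, sending $Z_S$ to the fundamental class of $M[S]$ defines an isomorphism of modules $\cM_\kappa\to H_\bullet(M[\,\cdot\,])$.
\end{theorem}

\begin{proof}
(i) The assignment sends $J_S$ to $(z-h_S)^{-1}$. By \eqref{eq:h},
\[
\frac1{z-h_S}=\frac1{z-h_{ij}}+\sum_{\{i,j\}\subseteq T\subsetneq S}\frac{[D_T]}{(z-h_S)(z-h_{ij})}.
\]
The summand indexed by $T$ is the composition of $(z-h_{S/T})^{-1}$ with $(z-h_{ij})^{-1}$. Hence $\Gamma_S^{ij}$ is sent to $(z-h_{ij})^{-1}$, and $C_S^{ij}$ is sent to
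\begin{equation}\label{eq:Cgeom}
\frac{e(z)-e(h_{ij})}{z-h_{ij}},
\end{equation}
which is a polynomial. So the morphism is well defined.

Suppose that $W$ is a point and $\kk=\ZZ$. A monomial in the generators of (G1) is either a power of $h_S$ or a Gysin image from some $D_T$. By the K\"unneth formula and induction, the morphism is surjective. By Proposition~\ref{prop:span} and the rank in (G1), the standard elements map to a basis.

For general $W$, the Leray--Hirsch theorem now shows that the standard elements map to an $A$-basis. As they span $\cH_e$, the morphism is bijective.

(ii) Let $D$ be the exceptional divisor of $\mathrm{Bl}_\Delta M^2$, and put $c_0=1$. The key formula for a blow-up gives
\[
\kappa=[D]\cdot\sum_{k=0}^{d-1}c_k\,(-[D])^{d-1-k}
\]
on $\mathrm{Bl}_\Delta M^2$. Pull this identity back to $M[S]$. The factor $[D]$ becomes $\sum_{T\supseteq\{i,j\}}[D_T]$. On such a divisor $D_T$, the class $-[D]$ restricts to $h_{ij}$, so the second factor restricts to the value of \eqref{eq:Cgeom} at $z=0$. This proves \eqref{eq:module}.

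By Leray--Hirsch, $H^\bullet(D_T)=H^\bullet(M[S/T])\otimes_A\cH_e(T)$. Thus (G2) and induction on $|S|$ show that the morphism is surjective. By Proposition~\ref{prop:span} and (G3), the composite from $\Sym(A\otimes\cT(X))(S)$ is a surjection between free modules of the same finite rank. It is therefore bijective, and so is the morphism.
\end{proof}

\section{Free products}\label{sec:fact}

In this section we forget the gradings, so that $e$ is any monic polynomial over any commutative ring $A$. Theorem~\ref{th:pres} for $W=BU(d)$, followed by base change, shows that the components of $\cH_e$ are free $A$-modules whose ranks depend only on $d$.

\begin{theorem}\label{th:fact}
Let $e=e'e''$, where the monic polynomials $e'$ and $e''$ generate the unit ideal of $A[z]$. Then $\cH_e\cong\cH_{e'}*\cH_{e''}$.
\end{theorem}

\begin{proof}
Put $R=A[z]$. Let $N'$ and $N''$ be the modules of proper fractions whose denominators are powers of $e'$ and of $e''$, respectively. Partial fractions give
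\[
R':=R[1/e']=R\oplus N',\qquad R'':=R[1/e'']=R\oplus N'',\qquad R[1/e]=R\oplus N'\oplus N''.
\]
All series in this proof have unary part $1$, and conditions on coefficients refer to arities at least two. A morphism $\cH_e\to\cO$ is a series $J$ with coefficients in $N'\oplus N''$ such that $C(J)$ has coefficients in $R$.

Consider any series $J$ with coefficients in $N'\oplus N''$. By induction on the arity, it has unique factorizations
\[
J=J'\odot u'=J''\odot u'',
\]
where $J',u',J'',u''$ have coefficients in $N',R'',N'',R'$, respectively. The operation $J_n'$ is the $N'$-component of $J_n$ plus an expression in lower arities, and similarly for $J_n''$. Hence $J\mapsto(J',J'')$ is a bijection onto the pairs of series with coefficients in $N'$ and in $N''$. It is natural in $\cO$.

By Lemma~\ref{lem:chain}, the series $e\Gamma(J)$ has coefficients in $R''$ if and only if $e\Gamma(J')$ does. Since $e''$ is invertible in $R''$, and $\Gamma(J')$ has coefficients in $R'$, this says that $e'\Gamma(J')$ has coefficients in $R'\cap R''=R$. The same holds with the primes exchanged.

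So $J$ defines a morphism from $\cH_e$ exactly when $J'$ and $J''$ define morphisms from $\cH_{e'}$ and $\cH_{e''}$. The Yoneda lemma finishes the proof.
\end{proof}

\begin{corollary}
The operads $\cH_e$ form a flat family over the space of monic polynomials of degree $d$. The fibre at $z^d$ is $\HyperCom_d$. The fibre at $\prod_i(z-t_i)$, where all differences $t_i-t_j$ with $i\ne j$ are invertible, is the free product of $d$ copies of $\HyperCom_1$.
\end{corollary}

\begin{proof}
A translation of $z$ identifies $\cH_{z-t}$ with $\cH_z=\HyperCom_1$. Apply Theorem~\ref{th:fact} repeatedly.
\end{proof}

Thus, in characteristic zero, a formal family of torsion-free flat connections $\nabla_0+\sum_iC_i/(z-t_i)$ amounts to $d$ hypercommutative structures on one vector space, with no compatibility between them. Algebras over $\HyperCom_d$ describe the confluent case $\nabla_0+z^{-1}C_1+\cdots+z^{-d}C_d$.

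\section{The Givental action}\label{sec:Giv}

In this section and the next, $A$ is finite and series have coefficients in $A((z))$. A series is \emph{regular} if it involves no negative powers of $z$. It is \emph{polar} if its unary part is $1$ and its other components involve only negative powers of $z$. Polar series form a group.

\begin{lemma}\label{lem:Birk}
An even series $F$ with $F_1\in1+z\cO(1)[[z]]$ has a unique factorization $F=F^-\odot F^+$ with $F^-$ polar and $F^+$ regular.
\end{lemma}

\begin{proof}
We must have $F_1^+=F_1$. In arity $n\ge2$, the equation prescribes $F_n^-(F_1,\ldots,F_1)+F_n^+$ in terms of $F_n$ and of lower arities. Compose with $F_1^{-1}$ at every input, and separate negative from non-negative powers of $z$.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $F$ be as in Lemma~\ref{lem:Birk}, with $F_n$ of degree $2d(n-1)$ and $C(F)$ regular. Then $J=F^-$ defines a morphism $\cH_e\to\cO$.

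Suppose moreover that a series $Z$ in an $\cO$-module, with $Z_S$ of degree $2d|S|$, satisfies \eqref{eq:module} with $C(F)$ in place of $C$. Put $u=F^+|_{z=0}$. Then $Z'=Z\odot u^{-1}$ satisfies \eqref{eq:module} with $C(J)$ in place of $C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain}, the series $C(J)$ is regular. Its components are Laurent polynomials, so they are polynomials.

Let $Y_S^{ij}(Z,F)$ be the right side of \eqref{eq:module} minus the left side, formed with $C(F)$. Substitute $Z=Z'\odot u$. The right side becomes a sum of terms $Z'_\pi(\ldots)$ over partitions with $i\sim j$. In each term, the blocks $B$ not containing $i$ and $j$ receive $u_B$. By \eqref{eq:chain}, multiplied by $e$ and evaluated at $z=0$, the block $B\ni i,j$ receives
\[
c_d\,u_B+\sum_{\rho\in\Pi(B),\ i\not\sim j}C^{ij}_\rho(J)\big|_{z=0}\bigl((u_{B'})_{B'\in\rho}\bigr).
\]
On the terms of $(Z'\odot u)_S$ with $i\sim j$, the element $\kappa_{ij}$ acts through its product $c_d$. These terms therefore cancel the contributions of $c_du_B$. What remains is
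\[
Y_S^{ij}(Z,F)=\sum_{\pi\in\Pi(S),\ i\not\sim j}Y^{ij}_\pi(Z',J)\bigl((u_B)_{B\in\pi}\bigr).
\]
The left side is zero and $u_1=1$. Hence $Y(Z',J)=0$ by induction on the arity.
\end{proof}

\begin{corollary}
Let $\cN$ be an $\cO$-module. The group of degree zero elements $g\in1+z\cO(1)[[z]]$ acts on pairs of compatible morphisms $\cH_e\to\cO$ and $\cM_\kappa\to\cN$ by
\[
g\cdot(J,Z)=\Bigl((g\odot J)^-,\ Z\odot\bigl((g\odot J)^+|_{z=0}\bigr)^{-1}\Bigr).
\]
\end{corollary}

\begin{proof}
We have $C(g\odot J)=C(J)$, so Proposition~\ref{prop:norm} applies. The group law follows from the uniqueness in Lemma~\ref{lem:Birk}.
\end{proof}

\section{The algebraic homotopy quotient}\label{sec:quot}

\subsection{The models}

Let $\Gerst=\Com\circ\Lie$ be the $2d$-Gerstenhaber operad over $A$. It has a product $m$ of degree $0$ and a symmetric bracket $b$ of degree $2d-1$, and $\Lie$ denotes the suboperad generated by $b$. Let $\delta$ be the square-zero derivation with $\delta m=b$ and $\delta b=0$.

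\begin{definition}
The dg operad $\BV_e$ is generated by $\Gerst$ and the coefficients of $\Delta=\sum_{k\ge1}\Delta_kz^k$, where $\Delta_k$ is unary of degree $2k-1$. Its relations and differential are given by
\begin{equation}\label{eq:BV}
\partial g+[\Delta,g]=e(z)\,\delta g\quad(g\in\Gerst),\qquad \partial\Delta=-\Delta^2,
\end{equation}
where $[\Delta,g]=\Delta\circ_1 g-(-1)^{|g|}\sum_ig\circ_i\Delta$. The constant term of the first formula defines $\partial g=c_d\,\delta g$, and its other coefficients are the relations.
\end{definition}

The differential respects the relations because $\delta^2=0$. The operad $\BV_e$ is a semidirect product, with underlying species $\Com\circ\cL_0$. Here
\[
\cL_0=\Lie\circ A\langle\Delta_1,\Delta_2,\ldots\rangle
\]
is the dg suboperad generated by $b$ and the $\Delta_k$; it does not depend on the $c_i$.

Following \cite{KMS,DHSS}, we define the homotopy quotient $Q=\BV_e/\Delta$ by freely adjoining unary operations $\phi_k$ of degree $2k$, for $k\ge1$, with
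\[
\Phi=1+\sum_{k\ge1}\phi_kz^k,\qquad \partial\Phi=\Phi\Delta .
\]
Every element of $Q$ is built from elements of $\Com\circ\cL_0$ separated by the $\phi_k$. Grouping each $\phi_k$ with the product that enters it gives an isomorphism of graded species
\begin{equation}\label{eq:Q}
Q\cong\Com\circ\bigl(\cL_0*\cT(\phi_k\circ m_n\colon k,n\ge1)\bigr).
\end{equation}

Given a diagonal $\kappa$, let $\Kr$ be the $\Gerst$-module with totally symmetric generators $Z_S$ of degree $2d|S|$, and with
\begin{equation}\label{eq:Kr}
Z_{S/\{i,j\}}\circ m=\kappa_{ij}Z_S,\qquad \partial Z=Z\star b .
\end{equation}
The coproduct $a\mapsto(a\otimes1)\kappa$ is cocommutative and coassociative. Hence the same generators and relations define a $\Com$-module with components $A^{\otimes S}$. Extending scalars from $\Com$ to an operad of the form $\Com\circ\cY$ gives the species $\Sym(\cY)$. In particular, $\Kr=\Sym(\Lie)$.

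Let us check the differential. Apply $\partial$ to the first formula of \eqref{eq:Kr}. The terms in which $b$ joins $i$ to $j$ agree, because $\partial m=c_db$ and $\kappa$ has product $c_d$. The terms in which $b$ involves exactly one of $i,j$ agree by the Leibniz rule and the relation itself. The remaining terms agree by the relation. The Jacobi identity gives $\partial^2=0$.

For $A=H^\bullet(M)$, the complex $\Kr(S)$ is dual to the model of the configuration space found by Kriz \cite{Kriz} and Totaro \cite{Tot}; see \cite{Idr} for the operad action. Extending scalars to $\BV_e$ adds the framings. We define the homotopy quotient $\Kr/\Delta$ by extending scalars further, to $Q$.

\subsection{The quasi-isomorphisms}

Put
\[
E_n=e^{1-n}m_n,\qquad F=\Phi\odot E,\qquad U=F^+,\qquad u=U|_{z=0}.
\]

\begin{theorem}\label{th:main}
Let $A$ be a finite algebra over any commutative ring, and let $e$ be a Chern polynomial. The assignment $J\mapsto F^-$ defines a quasi-isomorphism of dg operads
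\[
\theta\colon(\cH_e,0)\to\BV_e/\Delta .
\]
For every diagonal $\kappa$, the assignment $Z\mapsto Z\odot u^{-1}$ defines a compatible quasi-isomorphism of dg modules
\[
(\cM_\kappa,0)\to\Kr/\Delta .
\]
\end{theorem}

By Theorem~\ref{th:pres}, for a variety $M$ the sources of these maps are $H^\bullet(\sT_{TM})$ and $H_\bullet(M[\,\cdot\,])$.

\begin{proof}
We construct the maps, prove the theorem for $\theta$ when $e=z^d$, and then deduce the general case.

\emph{Step 1: the maps.} We have $E_S=e^{-1}E_{S/\{i,j\}}\circ m$. Hence $C(F)=C(E)$ equals $m$ in arity two and vanishes in higher arities. So the first formula of \eqref{eq:Kr} is \eqref{eq:module} for $C(F)$. By Proposition~\ref{prop:norm}, both maps are morphisms of graded objects.

Let $\beta$ be the regular series with $\beta_1=\Delta$, $\beta_2=b$, and no other components. Since $\delta m_S=\sum_{\{i,j\}}m_{S/\{i,j\}}\circ b$, formula \eqref{eq:BV} gives $\partial E+\Delta\odot E=E\star\beta$. Therefore
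\begin{equation}\label{eq:dF}
\partial F=F\star\beta .
\end{equation}
Adjoin a parameter $\epsilon$ of degree $1$ with $\epsilon^2=0$. The map $x\mapsto x+\epsilon\,\partial x$ is a morphism of graded operads, so it commutes with the factorization of Lemma~\ref{lem:Birk}. By \eqref{eq:dF}, it sends $F$ to $F^-\odot U\odot(\Id+\epsilon\beta)$, and the last two factors are regular. Uniqueness of the factorization gives
\[
\partial F^-=0,\qquad \partial U=U\star\beta .
\]
Setting $z=0$ yields $\partial u=u\star b$. Thus $x\mapsto x+\epsilon\,\partial x$ multiplies both $Z$ and $u$ on the right by $\Id+\epsilon b$, and so it fixes $Z\odot u^{-1}$. Both maps are therefore chain maps.

\emph{Step 2: the case $A=\ZZ$, $e=z^d$.} Write $Q^0$ for $Q$ in this case. We construct a dg suboperad $\cL\supseteq\cL_0$ with $Q^0\cong\Com\circ\cL$, such that $\theta$ and \eqref{eq:std} induce a quasi-isomorphism
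\begin{equation}\label{eq:key}
\cT(X)\to\cL .
\end{equation}
Here $\partial m=0$, so $Q^0\cong\Com\circ\cL$ will be an isomorphism of complexes.

Consider the series of cumulants $K=E^{-1}\odot F$. It equals $\Id$ plus terms with coefficients $K_{n,k}$, $k\ge1$. Each $K_{n,k}$ is $\phi_k\circ m_n$ plus products of operations $\phi_{k'}\circ m_{n'}$ and of variables. In each of those products, $n'<n$ and the indices $k'$ add up to $k$.

Grade $Q^0$ by height: the sum, over the vertices $\phi_k$, of $k$ times the number of leaves above the vertex. The relations of $\BV_e$ preserve this grading, and the correction terms just described have smaller height. We may therefore replace $\phi_k\circ m_n$ by $K_{n,k}$ in \eqref{eq:Q}. This gives
\[
Q^0\cong\Com\circ\cL,\qquad \cL=\cL_0*\cT(K_{n,k}\colon n,k\ge1).
\]
By \eqref{eq:dF} we have $\partial K=K\star\beta$, so $\cL$ is a dg suboperad.

The factorization of $K$ is $(E^{-1}\odot F^-)\odot U$. The coefficients of its polar factor are the $\theta(\xi_{n,k})$, for $0<k<d(n-1)$. The coefficients of $U-\Id$ are the $U_{n,k}$, for $k\ge\max(1,d(n-1))$. By the recursion of Lemma~\ref{lem:Birk}, each of these equals $K_{n,k}$ plus composites of at least two coefficients of $K-\Id$. They are therefore another system of free generators, and
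\[
\cL=\bigl(\cL_0*\cT(U_{n,k})\bigr)*\cT(X),\qquad \partial U=U\star\beta,\qquad \partial X=0 .
\]
To prove \eqref{eq:key}, it remains to show that $\cL_0*\cT(U_{n,k})$ is quasi-isomorphic to the unit operad.

Let $\hat\beta$ be the universal regular series with $\hat\beta_n$ of degree $2d(n-1)-1$ and $\hat\beta_1|_{z=0}=0$. Let $\hat\cL_0$ be the free operad on its coefficients, with $\partial\hat\beta=-\hat\beta\star\hat\beta$. The assignment $\hat\beta\mapsto\beta$ defines a dg morphism $\hat\cL_0\to\cL_0$.

Up to even shifts, $\hat\cL_0$ is the cobar construction of the dual of $\Com\otimes\ZZ[z]$. The latter operad is quadratic, with generators $z$ and $m$, and it has the Poincar\'e--Birkhoff--Witt basis $z^km_n$. It is thus Koszul over every field \cite{Hof}. Since everything has finite rank in each arity and weight, it is Koszul over $\ZZ$. Its Koszul dual is $\Lie\circ\ZZ[\Delta_1]/(\Delta_1^2)$, with $\Delta_1$ a derivation of $b$. The projection of $\cL_0$ onto this operad is also a quasi-isomorphism, by the Koszul duality of $\ZZ[z]$. Hence $\hat\cL_0\to\cL_0$ is a quasi-isomorphism.

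Now form $\hat\cL_0*\cT(U_{n,k})$, with $\partial U=U\star\hat\beta$. Its map to $\cL_0*\cT(U_{n,k})$ is a quasi-isomorphism: filtering by the total degree of the vertices $U_{n,k}$ reduces this to the case $\partial U=0$. Each $\partial U_{n,k}$ is the corresponding coefficient of $\hat\beta$ plus decomposable terms. So $\hat\cL_0*\cT(U_{n,k})$ is the free operad on the contractible complex spanned by the $U_{n,k}$ and the $\partial U_{n,k}$. Its homology is the unit operad, and \eqref{eq:key} follows.

The components in \eqref{eq:key} are bounded below complexes of free abelian groups. So \eqref{eq:key} is a chain homotopy equivalence in each arity, and remains one after taking tensor products.

\emph{Step 3: the general case.} The standard elements give chain maps
\begin{align*}
A\otimes(\Com\circ\cT(X))&\longrightarrow\cH_e\longrightarrow Q,\\
\Sym(A\otimes\cT(X))&\longrightarrow\cM_\kappa\longrightarrow\Kr/\Delta .
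\end{align*}
The first arrow in each row is surjective by Proposition~\ref{prop:span}. It suffices to show that both composites are quasi-isomorphisms. Indeed, the first arrows are then injective, hence bijective.

Use \eqref{eq:Q} to write $Q$ and $\Kr/\Delta$ in normal form, and filter both ends of each row by the total degree of the coefficients from $A$. These filtrations are finite in each arity. The $c_i$ and $\kappa$ have negative degree, and all our formulas are integral polynomials in them. Passing to the associated graded therefore amounts to setting $c_i=0$ and $\kappa=0$.

The first composite becomes
\[
A\otimes(\Com\circ\cT(X))\to A\otimes(\Com\circ\cL),
\]
which is a quasi-isomorphism by Step 2.

The target of the second composite becomes $\Sym(A\otimes\cL)$. Its differential is that of $\cL$, plus a term coming from $Z\star b$ that lowers the number of factors. Also, $(Z\odot u^{-1})_\pi$ is $Z_\pi$ plus terms in which $Z$ has fewer inputs. Filter once more, by the number of factors. The associated graded map is
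\[
\Sym(A\otimes\cT(X))\to\Sym(A\otimes\cL),
\]
induced by \eqref{eq:key}, and it is a quasi-isomorphism.
\end{proof}

\begin{remark}
For $e=z^d$, the operad $\BV_e$ is the model $\Gerst_{2d}\rtimes U(\hat{\mathfrak g}_{S^1})$ of \cite[Sec.~5]{DHSS}, up to the normalization of the differential. By \cite[Prop.~5.3]{DHSS}, it maps quasi-isomorphically onto the truncated model used there. Adjoining the $\phi_k$ preserves this quasi-isomorphism, as one sees by filtering by their total degree. Thus Theorems~\ref{th:pres} and~\ref{th:main} contain Theorems~4.1 and~7.1 of \cite{DHSS}.
\end{remark}

\section{The homotopy quotient on the level of spaces}\label{sec:top}

Let $G$ be a compact Lie group with a unitary representation on $\CC^d$. Suppose that $G$ contains a central circle $S^1$ acting by scalar multiplication, and put $\bar G=G/S^1$. Let $M$ be a compact complex manifold whose tangent bundle is associated to a principal $G$-bundle $P$, and put $\bar P=P/S^1$. For any $M$, one may take $G=U(d)$.

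Let $\sF$ and $\sF_M$ be the real versions of $\sT$ and $M[\,\cdot\,]$, defined using spheres in place of projective spaces \cite{AS,GJ,Mar1}. The operad $\sF$ is equivariantly weakly equivalent to the little $2d$-disks operad \cite{Sal}, and $\sF_M(S)$ is homotopy equivalent to the configuration space. The spaces
\[
\sF_M^P(S)=\sF_M(S)\times_{M^S}P^S,\qquad M^{\bar P}[S]=M[S]\times_{M^S}\bar P^S
\]
form right modules over $\sF\rtimes G$ and $\sT\rtimes\bar G$, respectively. Passing from spheres to projective spaces gives compatible maps $\sF\rtimes G\to\sT\rtimes\bar G$ and $\sF_M^P\to M^{\bar P}[\,\cdot\,]$. See \cite{Lin} for a description of such maps by real oriented blow-ups.

We use the model structure of \cite{BM}, and regard groups as operads concentrated in arity one. The argument below rests on the description of $\sF$ and $\sF_M$ by cell attachments \cite{Sal,Tur}, and on the adjunction for semidirect products, for which see \cite{HW}.

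\begin{theorem}\label{th:top}
The operad $\sT\rtimes\bar G$ is the homotopy pushout of $\bar G\leftarrow G\to\sF\rtimes G$. The module $M^{\bar P}[\,\cdot\,]$ is the derived extension of scalars of $\sF_M^P$ along $\sF\rtimes G\to\sT\rtimes\bar G$.
\end{theorem}

\begin{proof}
Let $(Y,Y_0)$ be a pair of $S_n$-spaces whose inclusion is a closed cofibration of spaces, and let $Y_0\to\cO(n)$ be an equivariant map. \emph{Attaching} this pair to $\cO$ means forming $\cO\sqcup_{\cT(Y_0)}\cT(Y)$. The result is filtered by the number of vertices labelled by $Y$. Each step glues in, for each leaf-labelled tree, a product of copies of $(Y,Y_0)$ and of components of $\cO$.

These trees have no automorphisms. Hence attaching preserves weak equivalences of $(\cO,Y,Y_0)$, whether or not $S_n$ acts freely. In particular, the pushout along a relative cell complex of operads is a homotopy pushout.

Let $\sF_n$ and $\sT_n$ be the suboperads generated in arities at most $n$. As operads of sets, $\sF$ is free on the interiors of the manifolds with corners $\sF(n)$, and $\sT$ is free on the quotients of these interiors by $S^1$. It follows that $\sF_n$ is obtained from $\sF_{n-1}$ by attaching $(\sF(n),\partial\sF(n))$. Likewise, $\sT_n$ is obtained from $\sT_{n-1}$ by attaching $(\sF(n)/S^1,\partial\sF(n)/S^1)$. In both cases, the comparison map is in each arity a continuous bijection from a compact space to a Hausdorff space.

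We construct weak equivalences of $G$-operads $\tilde\sF_n\to\sF_n$ inductively, starting from the unit operad for $n=1$. Put $\partial Y_n=\tilde\sF_{n-1}(n)$, which is weakly equivalent to $\sF_{n-1}(n)=\partial\sF(n)$. Factor the map $\partial Y_n\to\sF(n)$ as a relative free $(G\times S_n)$-cell complex $\partial Y_n\to Y_n$ followed by a weak equivalence. Attach $(Y_n,\partial Y_n)$ to obtain $\tilde\sF_n$. Let $\tilde\sF$ be the union of these operads.

For a $G$-operad $\cP$, let $\cP/S^1$ denote its quotient in the category of operads. This functor is a left adjoint, and it takes $\cT(Y)$ to $\cT(Y/S^1)$. So $\tilde\sF/S^1$ is built by attaching the pairs $(Y_n/S^1,\partial Y_n/S^1)$. The circle acts freely on $\sF(n)$ for $n\ge2$, and $Y_n\to Y_n/S^1$ is the pullback of the principal bundle $\sF(n)\to\sF(n)/S^1$. These pairs are therefore weakly equivalent to $(\sF(n)/S^1,\partial\sF(n)/S^1)$. Hence $\tilde\sF/S^1\to\sT$ is a weak equivalence.

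A morphism $\cP\rtimes G\to\cO$ under $G$ is the same as a morphism $\cP\to\cO$ that is equivariant for the conjugation action on $\cO$. This has two consequences. First, $G\to\tilde\sF\rtimes G$ is a relative cell complex. Second, its pushout along $G\to\bar G$ is $(\tilde\sF/S^1)\rtimes\bar G$. Since $\tilde\sF\rtimes G\to\sF\rtimes G$ is a weak equivalence, the first assertion follows.

As a module of sets, $\sF_M^P$ is free, relative to the unary operations, on the spaces of framed configurations of distinct points. By the compactness argument used above, it is obtained by attaching in turn the pairs $(\sF_M^P(n),\partial\sF_M^P(n))$. The group $G\wr S_n$ acts freely on these compact manifolds with corners. So the module is cofibrant, and its derived extension of scalars is the ordinary one.

In arity $S$, that extension is a compact space with underlying set
\[
\coprod_{\pi\in\Pi(S)}\Bigl(\mathrm{Conf}(\pi,M)\times_{M^\pi}P^\pi\Bigr)\times_{G^\pi}\prod_{B\in\pi}(\sT\rtimes\bar G)(B).
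\]
Consider a point of $M^S$ whose coordinates coincide according to $\pi$, the block $B$ lying at $x_B$. The fibre of $M[S]$ over this point is $\prod_B\sT_{T_{x_B}M}(B)$. Thus the displayed set maps bijectively onto $M^{\bar P}[S]$. The map is continuous and its target is Hausdorff, so it is a homeomorphism.
\end{proof}

\end{document}
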